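\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.9cm]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Din}{Din}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\cB}{\overline{B}}
\newcommand{\m}{\mathrm{m}}
\newcommand{\K}{\mathrm{K}}
\newcommand*{\dd}{\mathop{}\!\mathrm{d}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Gerontogiannis and Mesland that the logarithmic Dirichlet Laplacian of an Ahlfors regular space has compact resolvent and logarithmically growing eigenvalues. Compactness and an explicit lower bound for the eigenvalues come from one inequality, obtained by integrating the Pythagorean theorem in $\mathbb R^n$. No coverings, partitions of unity or approximation of kernels are involved. We also supply the matching upper bound, and reprove their theorem on commutators with Dini continuous functions without maximal functions.
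\end{abstract}

\title[A short proof of logarithmic eigenvalue growth]{A short proof of logarithmic eigenvalue growth\\ on Ahlfors regular spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle
\tableofcontents

\section*{Introduction}

On a space with no differentiable structure, non-local Dirichlet forms provide natural substitutes for the Laplacian. Let $(X,d)$ be a metric space of diameter $D$ with a finite Ahlfors $\delta$-regular measure $\mu$, so that balls of radius $r<D$ have measure between $cr^{\delta}$ and $Cr^{\delta}$. In \cite{GM}, Gerontogiannis and Mesland introduced the \emph{logarithmic Dirichlet Laplacian} $\Delta$ as the generator of the form
\[
\E(f,g):=\frac12\int_X\int_X\frac{(f(x)-f(y))(g(x)-g(y))}{d(x,y)^{\delta}}\dd\mu(y)\dd\mu(x),
\]
and showed that it gives rise to a spectral triple. Their central result is that $\Delta$ has compact resolvent with singular values $O(1/\log n)$ \cite[Theorem 3.6]{GM}. The purpose of this paper is to give a simpler proof. In Section \ref{sec:resolvent} we obtain their result in the following form.

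\begin{mainthm}[see Theorem \ref{thm:resolvent} and Proposition \ref{prop:upper}]\label{thm:A}
The resolvent of $\Delta$ is compact. The eigenvalues $\lambda_1\leq\lambda_2\leq\cdots$ of $\Delta$, repeated according to multiplicity, satisfy
\[
\lambda_n\geq\frac c2\log(nD^{\delta})-\frac{\mu(X)}{2}\qquad\text{and}\qquad\lambda_n=O(\log n).
\]
Consequently, $e^{-t\Delta}$ is trace class whenever $t>2/c$.
\end{mainthm}

The growth established in \cite{GM} is a lower bound, with unspecified constants. We add the upper bound, by a standard test function argument, so that logarithmic growth holds in the two-sided sense as well.

The proof in \cite{GM} is the only earlier one known to us in this generality. It compares a function with its average against a normalised truncation of $d(x,y)^{-\delta}$, as Jarohs--Weth \cite{JW} did to prove compactness on $\mathbb R^N$. To obtain a rate, it then covers $X$ at every scale using the doubling property, builds finite rank operators from partitions of unity, and estimates their kernels. The resulting bound on the singular values of the embedding $\Dom\E\hookrightarrow L^2(X,\mu)$ is finally transferred to the resolvent.

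We keep only the idea of truncating the kernel. Given $n$ orthonormal functions, we regard them as a single map $F:X\to\mathbb R^n$. The mean square of $F$ is $n$ times that of its component in any one direction, so $F(y)$ cannot stay close to the line through $F(x)$ for many $y$. Integrating this observation against $\min\{d(x,y)^{-\delta},n\}$ shows that the $n$ functions have average energy at least of order $\log n$. This bounds the rank of every spectral projection of $\Delta$, which gives compactness and the rate together. The complete argument consists of Lemma \ref{lem:estimates}(1), Lemma \ref{lem:key} and the proof of Theorem \ref{thm:resolvent}. It uses only the lower bound on the measure of balls.

The ingredients have a history. Estimating the total energy of an orthonormal family is the method of Li--Yau \cite{LY}. For the logarithmic Laplacian on Euclidean domains, where the Fourier transform is available, eigenvalue bounds of this type are due to Laptev--Weth \cite{LW} and Chen--V\'eron \cite{CV}. When the functions are eigenfunctions, $F$ is known as the \emph{spectral embedding}. We borrow its isotropy property and the radial projection $F/|F|$ from the work of Lee--Oveis Gharan--Trevisan \cite{LOT} on graphs. Spectral embeddings were used to bound eigenvalues in terms of volume growth by Lyons--Oveis Gharan \cite{LO} for graphs and by Judge--Lyons \cite{JL} for homogeneous Riemannian manifolds. Our contribution is the direct inequality of Lemma \ref{lem:key} for non-local forms, which we have not found in the literature.

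In Section \ref{sec:domain} we turn to the second main result of Gerontogiannis and Mesland \cite[Theorem 4.9]{GM}. Write $\m_h$ for multiplication by a function $h$.

\begin{mainthm}[see Theorem \ref{thm:domain}]\label{thm:B}
If $h$ is Dini continuous, then $\Dom\Delta$ is invariant under $\m_h$, and $[\Delta,\m_h]$ has a bounded extension to $L^2(X,\mu)$.
\end{mainthm}

Here the simplification is more modest. We follow the algebra of \cite{GM}, but replace the decompositions into annuli and the Hardy--Littlewood maximal theorem by one integral estimate and the classical Schur test.

Finally, in Section \ref{sec:examples} we show that changing one line in the proof of Lemma \ref{lem:key} improves the condition $t>2/c$ to $t>1/c$. For closed Riemannian manifolds and full shifts, the same change reaches the exact trace class thresholds computed in \cite{GM}. No result of \cite{GM} is used in our proofs.

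\section{Preliminaries}\label{sec:prelim}

Function spaces are real; the complex versions of the results follow by complexification. The norm and inner product of $L^2(X,\mu)$ are written $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$, and those of $\mathbb R^n$ are written $|a|$ and $a\cdot b$. The symbol $\iint$ denotes integration over $X\times X$ against $\dd\mu(y)\dd\mu(x)$. The constants implied by $\lesssim$ depend only on $(X,d,\mu)$.

\subsection{Ahlfors regular spaces and Dini functions}

Throughout, $(X,d)$ is a separable metric space with more than one point, $D:=\diam X$, and $\mu$ is a finite Borel measure on $X$.

\begin{definition}
The space $(X,d,\mu)$ is \emph{Ahlfors $\delta$-regular}, where $\delta>0$, if there are $c,C>0$ such that the closed balls satisfy
\begin{equation}\label{eq:ahlfors}
cr^{\delta}\leq\mu(\cB(x,r))\leq Cr^{\delta},\qquad x\in X,\quad 0\leq r<D.
\end{equation}
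\end{definition}

We assume \eqref{eq:ahlfors} from now on. Then $D<\infty$ since $\mu$ is finite, and the diagonal of $X\times X$ is a null set since $\mu$ has no atoms. We enlarge $C$ so that $\mu(X)\leq CD^{\delta}$, which makes the upper bound in \eqref{eq:ahlfors} valid for all $r\geq0$.

\begin{definition}
For a bounded function $h:X\to\mathbb R$ and $t\geq0$, put
\[
\omega_h(t):=\sup\{|h(x)-h(y)|:d(x,y)\leq tD\},\qquad\Din(h):=\int_0^1\frac{\omega_h(t)}{t}\dd t.
\]
The function $h$ is \emph{Dini continuous} if $\Din(h)<\infty$.
\end{definition}

We need two integral estimates, one from each side of \eqref{eq:ahlfors}.

\begin{lemma}\label{lem:estimates}
\begin{enumerate}
\item For every $n\in\mathbb N$,
\[
v_n:=\inf_{x\in X}\int_X\min\{d(x,y)^{-\delta},n\}\dd\mu(y)\geq c\log(nD^{\delta}).
\]
\item For every Dini continuous $h$,
\[
S(h):=\sup_{x\in X}\int_X\frac{|h(x)-h(y)|}{d(x,y)^{\delta}}\dd\mu(y)\leq C\big(\delta\Din(h)+2\|h\|_{\infty}\big).
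\]
\end{enumerate}
\end{lemma}

\begin{proof}
For (1) we may assume $n>D^{-\delta}$. Since $\{y:d(x,y)^{-\delta}\geq s\}=\cB(x,s^{-1/\delta})$, the integral equals
\[
\int_0^n\mu(\cB(x,s^{-1/\delta}))\dd s\geq\int_{D^{-\delta}}^n\frac cs\dd s=c\log(nD^{\delta}).
\]

For (2), the monotonicity of $\omega_h$ shows that the integrand is at most
\[
\delta\int_{d(x,y)}^{\infty}\omega_h(r/D)\,r^{-\delta-1}\dd r.
\]
Integrating in $y$ gives $\delta\int_0^{\infty}\omega_h(r/D)\mu(\cB(x,r))r^{-\delta-1}\dd r$. The range $r<D$ contributes at most $C\delta\Din(h)$, and the range $r\geq D$ at most $2\|h\|_{\infty}\mu(X)D^{-\delta}\leq2C\|h\|_{\infty}$.
\end{proof}

\subsection{Closed forms}\label{sec:forms}

Besides the spectral theorem, we use the representation theorem for forms \cite[Section 1.3]{FOT}. It states that a densely defined, closed, non-negative symmetric form $\Q$ on a Hilbert space determines a unique non-negative self-adjoint operator $A$ with $\Dom A^{1/2}=\Dom\Q$ and $\Q(f,g)=\langle A^{1/2}f,A^{1/2}g\rangle$. Moreover, for $f\in\Dom\Q$,
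\begin{equation}\label{eq:generator}
f\in\Dom A\text{ and }Af=w\quad\Longleftrightarrow\quad\Q(f,g)=\langle w,g\rangle\text{ for all }g\in\Dom\Q.
\end{equation}

\section{The logarithmic Dirichlet Laplacian}\label{sec:operator}

Let $\E$ be the form from the Introduction, with
\[
\Dom\E:=\{f\in L^2(X,\mu):\E(f,f)<\infty\}.
\]
For completeness we include the routine verification that it defines an operator.

\begin{lemma}
The form $\E$ is densely defined and closed.
\end{lemma}

\begin{proof}
A Lipschitz function $h$ is Dini continuous, and $\E(h,h)\leq\|h\|_{\infty}\mu(X)S(h)<\infty$. Lipschitz functions are dense in $L^2(X,\mu)$, as $\mu$ is a finite Borel measure on a metric space. Next, suppose that $(f_n)$ is Cauchy for $\E$ and converges to $f$ in $L^2(X,\mu)$. Fatou's Lemma, along a subsequence converging almost everywhere, gives
\[
\E(f-f_n,f-f_n)\leq\sup_{k\geq n}\E(f_k-f_n,f_k-f_n)\longrightarrow0.\qedhere
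\]
\end{proof}

\begin{definition}[\cite{GM}]
The operator that Subsection \ref{sec:forms} assigns to $\E$ is denoted by $\Delta$ and called the \emph{logarithmic Dirichlet Laplacian}.
\end{definition}

\section{Analysis of the resolvent}\label{sec:resolvent}

In this section we prove Theorem \ref{thm:A}.

\subsection{Compactness and the lower bound}

Both are consequences of the following inequality.

\begin{lemma}\label{lem:key}
If $f_1,\ldots,f_n\in\Dom\E$ are orthonormal in $L^2(X,\mu)$, then
\[
v_n\leq\frac2n\sum_{j=1}^n\E(f_j,f_j)+\mu(X).
\]
\end{lemma}

\begin{proof}
Choose Borel representatives and put $F:=(f_1,\ldots,f_n):X\to\mathbb R^n$. Orthonormality gives
\begin{equation}\label{eq:isotropy}
\int_X|F(y)|^2\dd\mu(y)=n,\qquad\int_X(a\cdot F(y))^2\dd\mu(y)=1\quad\text{for every unit vector }a.
\end{equation}
Let $u(x):=F(x)/|F(x)|$, and let $u(x)$ be a fixed unit vector where $F(x)=0$. The distance from $F(y)$ to the line $\mathbb Ru(x)$ is at most $|F(x)-F(y)|$, because $F(x)$ lies on that line. By the Pythagorean theorem,
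\begin{equation}\label{eq:pythagoras}
|F(y)|^2\leq|F(x)-F(y)|^2+(u(x)\cdot F(y))^2.
\end{equation}
Multiply by the symmetric kernel $k(x,y):=\min\{d(x,y)^{-\delta},n\}$ and integrate. On the right, use $k\leq d^{-\delta}$ in the first term and $k\leq n$ in the second. Together with \eqref{eq:isotropy}, this yields
\begin{align*}
nv_n\leq\iint k(x,y)|F(y)|^2&\leq\iint\frac{|F(x)-F(y)|^2}{d(x,y)^{\delta}}+n\iint(u(x)\cdot F(y))^2\\
&=2\sum_{j=1}^n\E(f_j,f_j)+n\mu(X).\qedhere
\end{align*}
\end{proof}

\begin{thm}\label{thm:resolvent}
The operator $(1+\Delta)^{-1}$ is compact, and the eigenvalues of $\Delta$ satisfy
\begin{equation}\label{eq:lower}
2\lambda_n\geq c\log(nD^{\delta})-\mu(X),\qquad n\in\mathbb N.
\end{equation}
In particular, the singular values of $(1+\Delta)^{-1}$ are $O(1/\log n)$, and $e^{-t\Delta}$ is trace class for $t>2/c$.
\end{thm}

\begin{proof}
Let $P_{\lambda}$ be the spectral projection of $\Delta$ for $[0,\lambda]$. Every unit vector $f$ in its range lies in $\Dom\E$ and has $\E(f,f)\leq\lambda$. So if $P_{\lambda}$ has rank at least $n$, Lemmas \ref{lem:estimates}(1) and \ref{lem:key} give
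\[
c\log(nD^{\delta})\leq2\lambda+\mu(X).
\]
Hence every $P_{\lambda}$ has finite rank. As $\|(1+\Delta)^{-1}(1-P_{\lambda})\|\leq(1+\lambda)^{-1}$, the resolvent is compact. Taking $\lambda=\lambda_n$ above proves \eqref{eq:lower}. It follows that $(1+\lambda_n)^{-1}=O(1/\log n)$ and $e^{-t\lambda_n}=O(n^{-ct/2})$, and the latter is summable for $t>2/c$.
\end{proof}

This proves the first main theorem of \cite{GM} in full.

\begin{remark}
The metric plays no role in Lemma \ref{lem:key}. One may replace $d^{-\delta}$ by any non-negative symmetric measurable kernel on a finite measure space, provided that the form is densely defined. If $v_n\to\infty$, the same proof gives a compact resolvent and $2\lambda_n\geq v_n-\mu(X)$.
\end{remark}

\subsection{The upper bound}

To see that \eqref{eq:lower} has the correct order, we test $\E$ on functions with disjoint supports.

\begin{prop}\label{prop:upper}
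For every $n\in\mathbb N$ we have $\lambda_n\lesssim1+\log n$.
\end{prop}

\begin{proof}
Define $r$ by $nC(2r)^{\delta}=\mu(X)$, and note that $r\leq D/2$. Fewer than $n$ closed balls of radius $2r$ cannot cover $X$, so we can successively choose $x_1,\ldots,x_n$ at mutual distances greater than $2r$. The functions
\[
\phi_j(x):=\max\{0,1-d(x,x_j)/r\}
\]
are supported in the disjoint balls $B_j:=\cB(x_j,r)$. Since $\phi_j\geq1/2$ on $\cB(x_j,r/2)$, we have $\mu(B_j)\lesssim\|\phi_j\|^2$. Since $\omega_{\phi_j}(t)\leq\min\{1,tD/r\}$, we have
\[
\Din(\phi_j)\leq1+\log(D/r)\lesssim1+\log n.
\]
The difference $|\phi_j(x)-\phi_j(y)|$ is at most $1$, and vanishes unless $x$ or $y$ lies in $B_j$. By symmetry and Lemma \ref{lem:estimates}(2),
\[
\E(\phi_j,\phi_j)\leq\mu(B_j)S(\phi_j)\lesssim(1+\log n)\|\phi_j\|^2.
\]
Now choose a unit vector $f=\sum_ja_j\phi_j$ orthogonal to the first $n-1$ eigenfunctions of $\Delta$. For any $x,y$, at most two terms of $\sum_ja_j(\phi_j(x)-\phi_j(y))$ are non-zero. Therefore
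\[
\lambda_n\leq\E(f,f)\leq2\sum_{j=1}^na_j^2\,\E(\phi_j,\phi_j)\lesssim(1+\log n)\sum_{j=1}^na_j^2\|\phi_j\|^2=1+\log n.\qedhere
\]
\end{proof}

\section{Analysis of the domain}\label{sec:domain}

We now prove Theorem \ref{thm:B}, independently of Section \ref{sec:resolvent}. The product rule and the commutator identity below are those of \cite[Section 4.3]{GM}. The only estimate we need is $S(h)<\infty$.

\begin{thm}\label{thm:domain}
Let $h$ be Dini continuous. The kernel $K_h(x,y):=(h(x)-h(y))\,d(x,y)^{-\delta}$ defines an integral operator $\K_h$ on $L^2(X,\mu)$ with $\|\K_h\|\leq S(h)$. For every $f\in\Dom\Delta$ we have $hf\in\Dom\Delta$ and
\[
\Delta(hf)=h\Delta f+\K_hf.
\]
\end{thm}

\begin{proof}
The kernel $|K_h|$ is symmetric, and its integral in either variable is at most $S(h)$. For $f,g\in L^2(X,\mu)$, the Cauchy--Schwarz inequality gives Schur's bound
\begin{equation}\label{eq:schur}
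\begin{split}
\iint|K_h(x,y)f(y)g(x)|&\leq\Big(\iint|K_h(x,y)|f(y)^2\Big)^{1/2}\Big(\iint|K_h(x,y)|g(x)^2\Big)^{1/2}\\
&\leq S(h)\|f\|\|g\|.
\end{split}
\end{equation}
This proves the first assertion. Next, the product rule
\[
(hg)(x)-(hg)(y)=h(y)(g(x)-g(y))+(h(x)-h(y))g(x)
\]
gives $\E(hg,hg)\leq2\|h\|_{\infty}^2\E(g,g)+2\|h\|_{\infty}S(h)\|g\|^2$, so $\m_h$ preserves $\Dom\E$.

Let $f\in\Dom\Delta$ and $g\in\Dom\E$. Expanding the two integrands, we find
\[
\E(hf,g)-\E(f,hg)=\frac12\iint K_h(x,y)\big(f(y)g(x)-f(x)g(y)\big)=\langle\K_hf,g\rangle,
\]
where the last step uses \eqref{eq:schur} and $K_h(y,x)=-K_h(x,y)$. Since $\E(f,hg)=\langle h\Delta f,g\rangle$, we obtain $\E(hf,g)=\langle h\Delta f+\K_hf,g\rangle$ for all $g\in\Dom\E$. The result follows from \eqref{eq:generator}.
\end{proof}

\section{Examples}\label{sec:examples}

Gerontogiannis and Mesland determined the exact threshold for $e^{-t\Delta}$ to be trace class on several spaces. We compare their values with what the method of Lemma \ref{lem:key} gives, after removing a factor $2$ that is lost in \eqref{eq:pythagoras}. Nothing in this section is needed for Theorems \ref{thm:A} and \ref{thm:B}.

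\subsection{A sharper constant}

Put $\kappa:=\liminf_{n\to\infty}v_n/\log n$, so that $\kappa\geq c$ by Lemma \ref{lem:estimates}(1).

\begin{prop}\label{prop:sharp}
We have $\liminf_{n\to\infty}\lambda_n/\log n\geq\kappa$. Hence $e^{-t\Delta}$ is trace class for $t>1/\kappa$, and in particular for $t>1/c$.
\end{prop}

\begin{proof}
Form $F$ and $u$ from the first $n$ orthonormal eigenfunctions as in Lemma \ref{lem:key}, and let $0<\varepsilon<1$. Since $F(x)=|F(x)|u(x)$, we have
\[
2F(x)\cdot F(y)\leq\varepsilon|F(x)|^2+\varepsilon^{-1}(u(x)\cdot F(y))^2.
\]
Thus \eqref{eq:pythagoras} can be replaced by
\[
(1-\varepsilon)|F(x)|^2+|F(y)|^2\leq|F(x)-F(y)|^2+\varepsilon^{-1}(u(x)\cdot F(y))^2.
\]
Integrating against $k$ as before gives $(2-\varepsilon)v_n\leq2\lambda_n+\varepsilon^{-1}\mu(X)$. Divide by $\log n$, let $n\to\infty$, and then let $\varepsilon\to0$.
\end{proof}

\subsection{Closed Riemannian manifolds}

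On a closed connected manifold of dimension $m$, the ratio $\mu(\cB(x,r))/r^m$ converges as $r\to0$, uniformly in $x$, to the volume of the Euclidean unit ball. The formula in the proof of Lemma \ref{lem:estimates}(1) shows that $\kappa$ equals this volume. Hence $e^{-t\Delta}$ is trace class for
\[
t>\frac{m\,\Gamma(m/2)}{2\pi^{m/2}}.
\]
This is the exact threshold, obtained in \cite[Section 5.1]{GM} by comparison with the logarithm of the Laplace--Beltrami operator.

\subsection{Full shifts}

Let $X=\{1,\ldots,N\}^{\mathbb N}$, where $N\geq2$, carry the uniform Bernoulli measure. Fix $\theta>1$ and put $d(x,y):=\theta^{-j}$ when the longest common prefix of $x$ and $y$ has length $j$. Then $\delta=\log N/\log\theta$. For each $j\geq0$, the function $d(x,\cdot)^{-\delta}$ takes the value $N^j$ on a set of measure $(1-N^{-1})N^{-j}$, so
\[
v_n=\Big(1-\frac1N\Big)\sum_{j\geq0}\min\{1,nN^{-j}\}=\frac{N-1}{N\log N}\log n+O(1).
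\]
Hence $e^{-t\Delta}$ is trace class for $t>N\log N/(N-1)$. This is again the exact threshold, found in \cite[Section 5.2]{GM} by diagonalising $\Delta$.

\subsection{Closed intervals}

Proposition \ref{prop:sharp} is not always sharp. On $[-1,1]$ the infimum defining $v_n$ is attained at the endpoints, and $\kappa=1$. We obtain the range $t>1$, whereas the exact range is $t>1/2$ \cite[Section 5.3]{GM}.

\end{document}
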